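# Uniqueness of the Emergent Spacetime in Holographic QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural ordinary differential equations have been used to learn a holographic bulk geometry from the chiral condensate as a function of the quark mass. We prove that this learning problem has at most one solution. In the finite-cutoff model used for the training, any arc of the exact condensate curve at one temperature determines the smooth metric function throughout the bulk, the depth of the bulk, the presence of a horizon, the scalar coupling and the AdS radius. No ansatz, analyticity or gravitational field equation is assumed. One more static curve, with a spatially twisted source, determines all metric components and hence the Wilson loop. We also show that training to zero loss within a compact family converges to the true geometry, that its accuracy is at best logarithmic in the precision of the data, and that the temperature dependence of the lattice data cannot come from the coupling alone.

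## I. Introduction

Finding the gravity dual [1] of a given quantum field theory is an inverse problem. The AdS/deep learning approach [2] attacks it by treating the radial equation of a bulk field as a neural network whose weights are the metric. Hashimoto, Hu and You [3] made the depth continuous by means of a Neural ODE [4]. From lattice data for the chiral condensate, they trained a degree-eight polynomial for the metric function $h(\eta)$, together with the scalar coupling $\lambda$ and the AdS radius $L$. The method was later refined to derive a dilaton potential [5], and related schemes are now applied to other QCD observables [6].

These works exhibit a geometry that fits the data, but they do not show that it is the only one. Non-uniqueness is a central difficulty of the field [7], and degenerate geometries have been found for fermionic spectra [8] and for entanglement data [9]. Exact inversion methods use other data, such as two-point functions at all frequencies [10] or extended probes of all sizes [11]. The condensate is a static, homogeneous one-point function. For a free bulk field it is a single number times the source, so any information about the shape of $h$ must come from the nonlinearity.

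The known theorems on nonlinear inverse problems do not cover this case. Higher-order linearization recovers the coefficients of semilinear elliptic equations [12], but it needs a dense set of products of linearized solutions, and hence at least two dimensions (see the review [13]). In one dimension, the exponent of a $p(x)$-Laplace equation is determined only up to rearrangement [14]. We know of no earlier uniqueness theorem for the problem of Ref. [3].

In this paper we prove one. The idea is to continue the condensate curve analytically to solutions that blow up inside the bulk. For a general geometry the singularity carries a logarithm, which is the familiar obstruction in the Painlevé test [15]. Passing the singularity gives the solution an imaginary part, and this imaginary part measures the geometry at the position of the singularity. Our regularizing variables are adapted from the theory of Painlevé-type equations [16], and the step from local to global uniqueness is in the spirit of the local Borg–Marchenko theorem [17]. What is new is the use of the logarithm to solve the inverse problem.

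Sec. II recalls the model, and Sec. III proves the uniqueness theorem. Sec. IV gives its consequences for the Wilson loop, the training and the temperature dependence. Sec. V contains a summary and discussion. Appendix A treats the forward problem, and Appendix B the determination of $\lambda$ and $L$.

## II. Review: holographic model and boundary data

### A. Bulk field theory

Lengths are measured in units of $L$. The metric and the metric function are

$$ds^2=-f(\eta)\,dt^2+d\eta^2+g(\eta)\,d\vec x^{\,2},\qquad h=\partial_\eta\log\sqrt{fg^3}. \tag{1}$$

As in Ref. [3], the UV cutoff is at $\eta=1$. The bulk ends at some $\eta_0<1$, which we treat as unknown, in one of two ways:

- at a *wall*, if $h$ is smooth on $[\eta_0,1]$;
- at a *horizon*, if $h-1/(\eta-\eta_0)$ is smooth on $[\eta_0,1]$.

Smooth means $C^\infty$. The networks of Refs. [3,5] have a wall at their IR cutoff.

A static scalar field obeys

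$$\phi''+h\phi'=M\phi+\lambda\phi^3,\qquad \phi'(\eta_0)=0,\qquad \lambda>0. \tag{2}$$

For the chiral condensate $M=-3$. We allow $M$ to be any smooth function on $[\eta_0,1]$, since Sec. IV A needs this. With $w=\exp\int h\,d\eta$ and $s=\phi(\eta_0)$, Eq. (2) is the Volterra equation

$$\phi_s(\eta)=s+\int_{\eta_0}^{\eta}\Big(w(\xi)\int_\xi^\eta\frac{d\zeta}{w(\zeta)}\Big)\,(M\phi_s+\lambda\phi_s^3)(\xi)\,d\xi . \tag{3}$$

The kernel is bounded for both types of end. So $\phi_s$ is unique, and it is holomorphic in $s$ wherever it exists. The physical branch consists of the nodeless solutions, whose properties are proved in Appendix A.

**Lemma 1.** *Let $b\in(\eta_0,1]$. For each $a>0$ there is exactly one solution of (2) that is positive on $[\eta_0,b]$ and has $\phi(b)=a$. The response $P_b(a)=\phi'(b)$ is real analytic on $(0,\infty)$, and $(P_b(a)/a)'>0$. The initial values $s$ of these solutions fill an open interval $J$, on which $a$ increases with $s$.*

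*Moreover, as long as $\phi_s>0$, we have $\partial_s\phi_s\ge\phi_s/s$, and $\phi_{\tilde s}/\phi_s$ increases with $\eta$ for $\tilde s>s$.*

We write $P$ for the response at $b=1$.

### B. Condensate curve

The dictionary of Refs. [2,3] evaluates $\alpha e^{-\eta}+\beta e^{-3\eta}-\frac{\lambda}{2}\alpha^3\eta e^{-3\eta}$ and its derivative at the cutoff. Let $m_q$ be the quark mass and $\Sigma$ the condensate, both in physical units. Put

$$A=\alpha e^{-1}=c_1Lm_q,\qquad B=\beta e^{-3}=c_2L^3\Sigma,\qquad \kappa=\sqrt{\lambda/2},$$

where $c_1=\sqrt{N_c}/(2\pi e)$ and $c_2=\pi/(\sqrt{N_c}\,e^3)$. The dictionary then reads

$$a=A+B-\kappa^2A^3,\qquad Q\equiv P+3a=2A-\kappa^2A^3 . \tag{4}$$

By Lemma 1, $Q(a)/a$ is strictly increasing, and by Eq. (12) below it is unbounded. Hence $Q$ takes each positive value exactly once, with $Q'>0$ there. Eq. (4) therefore defines a real-analytic *condensate curve* $\Sigma(m_q)$ for

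$$0<m_q<\bar m\equiv\frac{2}{c_1L\sqrt\lambda}.$$

This holds with or without spontaneous chiral symmetry breaking.

## III. Unique spacetime from the condensate curve

### A. Main result

**Theorem 1.** *Suppose that two models $(\eta_0,h,\lambda,L)$ with $M=-3$ have the same condensate curve on some open interval of quark masses. Then they have the same $\lambda$, $L$ and $\eta_0$, and the same $h$ on $(\eta_0,1]$. In particular, both have a horizon or both have a wall.*

Appendix B shows that $\lambda$ and $L$ agree. Eq. (4) then shows that the responses $P$ agree on an interval, and Theorem 1 follows from part (i) of the next statement.

**Proposition 2.** *Suppose that two equations of the form (2) have the same response $P$ on an open interval.*

*(i) If $M_1$ and $M_2$ are the same constant, then $\lambda$, $\eta_0$ and $h$ agree.*

*(ii) If $\eta_0$ and $h$ agree, then $\lambda$ and $M$ agree.*

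The rest of this section proves Proposition 2.

### B. Normal form

Fix $b\in(\eta_0,1]$ and normalize $w(b)=1$. Define

$$\rho=w^{1/3},\qquad x=\int_\eta^b\frac{d\eta}{\rho},\qquad u=\kappa\rho\phi .$$

The coordinate $x$ increases into the bulk. In Secs. III B–D, primes denote $x$ derivatives. Using $w\,\partial_\eta\phi=-(\rho u'-\rho'u)/\kappa$, Eq. (2) becomes

$$u''=2u^3+2v(x)\,u,\qquad 2v=\frac{\rho''}{\rho}+M\rho^2 . \tag{5}$$

The boundary values are

$$\rho(0)=1,\quad \rho'(0)=-\tfrac13h(b),\quad u(0)=\kappa a,\quad u'(0)=-\kappa\big(P_b(a)+\tfrac13h(b)a\big). \tag{6}$$

We work on an interval $0\le x\le d$ that stays away from the IR end, so that $v$ is smooth.

To describe large $u$, set

$$p=u'+u^2+v,\qquad y=\frac1u,\qquad Z=\frac{p+v'y}{y^2}.$$

Eq. (5) gives $p'=2up+v'$, and hence

$$y'=1+y^2R,\qquad Z'=\frac{v''}{y}+(v'-2yZ)R,\qquad R=v-p=v+v'y-y^2Z. \tag{7}$$

The only singular term is $v''/y$. We remove it by writing

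$$Z=W+c\log y,\qquad c=v''-v'''y+\big(\tfrac12v''''-vv''\big)y^2 . \tag{8}$$

Then

$$W'=\frac{v''-c}{y}-cyR+(v'-2yZ)R-(\partial_xc+y'\partial_yc)\log y .$$

The first term is a polynomial in $y$. The coefficient of $\log y$ at order $y^0$ is $-(v'''-v''')=0$. At order $y^1$ it is $-2vv''+v''''-(v''''-2vv'')=0$. The system therefore has the form

$$(y,W)'=G_0+G_1\,y^2\log y+G_2\,y^3(\log y)^2 . \tag{9}$$

The $G_i$ are pairs of polynomials in $(y,W)$ whose coefficients are real and smooth in $x$.

We now allow $y$ and $W$ to be complex. Let $\mathcal S$ be the sector $-\pi/4<\arg y<5\pi/4$. In Eqs. (8) and (9), $\log y$ will stand for $\log|y|+i\theta(y)$. Here $\theta$ is a fixed smooth real function on $\mathbb C\setminus\{0\}$, homogeneous of degree zero, that equals $\arg y$ on $\mathcal S$.

The functions $y^2\log y$ and $y^3(\log y)^2$ are then $C^1$ on all of $\mathbb C$, with vanishing differential at $y=0$. So (9) is a $C^1$ system on $\mathbb R^4$, and it has a $C^1$ flow. For $y\in\mathcal S$ it is holomorphic and equivalent to (7).

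### C. Continuation through the blow-up

**Lemma 3.** *There is a $C^1$ family of solutions $(y,W)(x,\sigma)$ of (9), defined for $0\le x\le d$ and small complex $\sigma$, with the following properties.*

*(a) Real $\sigma>0$ gives the positive solutions of Lemma 1 with large $a$.*

*(b) $y(0,0)=0$, and the differential of $\sigma\mapsto y(0,\sigma)$ at $0$ is the identity.*

*(c) For $\operatorname{Im}\sigma>0$, $y$ stays in $\mathcal S$ and the solution is holomorphic in $\sigma$.*

*(d) For every small $\tau>0$ there is a real $\sigma$ such that $y(\tau,\sigma)=0$ and $y\in\mathcal S$ for $x<\tau$. With $r=\tau-x>0$, this solution obeys*

$$y=-r+O(r^3),\qquad Z=O(1+|\log r|) \tag{10}$$

*uniformly in $\tau$, and*

$$\lim_{x\uparrow\tau}\operatorname{Im}Z=\pi v''(\tau). \tag{11}$$

*Proof.* **The limiting solution.** For large $K$, the Keller–Osserman barrier [18]

$$U=K\Big(\frac1x+\frac1{d-x}\Big)$$

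satisfies $U''\le U^3\le2U^3+2vU$, and $2u^3+2vu$ increases with $u$ for $u\ge U$. So $u-U$ has no positive interior maximum. Every real solution on $[0,d]$ therefore obeys $|u|\le U$.

Together with the monotonicity of $\phi_{\tilde s}/\phi_s$, this bounds the solutions with $s\in J$ uniformly on compact subsets of $[\eta_0,b)$. Hence $s_+=\sup J$ is finite, and $\phi_{s_+}$ exists and is positive on $[\eta_0,b)$. It is unbounded, since otherwise $s_+$ would belong to $J$.

For this solution $u>0$, so $p'=2up+v'$ gives $|p(x)|\le|p(d)|+\int_0^d|v'|$. Thus $R$ is bounded. Since $\liminf_{x\to0}y=0$, the first equation in (7) gives $y=x+O(x^3)$.

The second equation in (7), read as a linear equation for $Z$ with given $R$, yields $Z=O(|\log x|)$. The same bound holds for $W$. By (9), $W'$ is bounded by a power of $|\log x|$, so $W$ has a limit at $x=0$. The solution thus extends to a solution of (9) on $[0,d]$ with $y(0)=0$.

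**The family.** For complex $s$ near $s_+$, take the data of $\phi_s$ at $x=d$ and evolve them by (9). The result is $C^1$ in $(x,s)$. Along the limiting solution $y\ge0$, so the linearized equation is complex linear there.

Let $\dot y=\partial_sy$ at $s_+$. The differential of $y^2R$ vanishes at $y=0$, so $\dot y'(0)=0$. If $\dot y(0)$ were zero, we would have $\dot y=o(x)$. But Lemma 1 gives

$$-\frac{\dot y}{y}=\frac{\partial_s\phi}{\phi}\ge\frac1{s_+}\qquad(x>0).$$

Therefore $\dot y(0)<0$. Setting $\sigma=\dot y(0)(s-s_+)$ gives (a) and (b).

**Staying in the sector.** Put $\varepsilon=1/20$. There is $d'>0$ such that, for $0\le x\le d'$ and small $\sigma$,

$$y=x+\sigma+E(x,\sigma),\qquad |dE|\le\varepsilon .$$

For $d'\le x\le d$ and small $\sigma$, $y$ is close to the positive limiting solution and lies in $\mathcal S$.

Write $\sigma=\sigma_1+i\sigma_2$ with $\sigma_2\ge0$. If $\sigma_1\le0$, the corresponding real $s$ is not in $J$. So $y(\cdot,\sigma_1)$, which is real and positive near $x=d$, has a largest zero $\tau\in[0,d')$. In this case set $\zeta=x-\tau+i\sigma_2$. If $\sigma_1>0$, set $\zeta=y(0,\sigma_1)+x+i\sigma_2$.

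In both cases $\operatorname{Im}\zeta\ge0$, and the bound on $dE$ gives $|y-\zeta|\le\varepsilon|\zeta|$ for $x\le d'$. Hence $y\in\mathcal S$ unless $\zeta=0$. For $\sigma_2>0$ the whole trajectory lies where (9) is holomorphic, which proves (c).

**The imaginary part.** The bound on $dE$ also shows that $\tau$ is continuous in $\sigma_1\le0$ and vanishes only at $\sigma_1=0$. So every small $\tau>0$ occurs.

The functions $W$ and $R$ are bounded on the family, and $|y|\le2r$. This gives (10). For $x>\tau$ the solution is real, so $W(\tau)$ is real. As $x\uparrow\tau$ we have $\arg y\to\pi$ and $c=v''(\tau)+O(r)$. Eq. (8) now gives (11). ∎

By (b), the map $\sigma\mapsto y(0,\sigma)$ has a $C^1$ inverse $\hat\sigma(z)$ on a small square $\mathcal D$ centered at $z=0$. We choose $\mathcal D$ so that $|d\hat\sigma-\mathrm{id}|\le\varepsilon$ and $\hat\sigma(z)>0$ for $z>0$. Define

$$\mathcal Z(z)=W(0,\hat\sigma(z))+c(0,z)\log z .$$

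This function is $C^1$ on $\mathcal D\setminus\{0\}$, with $|d\mathcal Z|\le C/|z|$. It is holomorphic where $\operatorname{Im}\hat\sigma>0$.

For positive $z$, the function $\mathcal Z$ is part of the data. Indeed, Eq. (6) and the definition of $Z$ give, for large $a$,

$$P_b(a)=\kappa a^2-\frac{h(b)}{3}a+\frac{v(0)}{\kappa}+\frac{v'(0)}{\kappa^2a}-\frac{\mathcal Z(1/\kappa a)}{\kappa^3a^2}, \tag{12}$$

where $\mathcal Z(1/\kappa a)=O(\log a)$.

### D. Uniqueness near the cutoff

**Lemma 4.** *If two equations have the same $P_b$, then they have the same $\lambda$ and $h(b)$, and $v_1=v_2$ near $x=0$.*

*Proof.* By (12), the numbers $\kappa$, $h(b)$, $v(0)$ and $v'(0)$ agree, and $\mathcal Z_1=\mathcal Z_2$ for small positive $z$.

**Continuation of the data.** Use the same square $\mathcal D$ for both equations, and let

$$\Omega=\{z\in\mathcal D:\ \operatorname{Im}\hat\sigma_1(z)>0,\ \operatorname{Im}\hat\sigma_2(z)>0\}.$$

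Both imaginary parts increase along vertical lines and are positive on a strip at the top of $\mathcal D$. So $\Omega$ is connected. It also contains the open first quadrant of $\mathcal D$.

The difference $\mathcal Z_1-\mathcal Z_2$ is holomorphic on $\Omega$ and has zero boundary values on a real segment. By the reflection principle it vanishes on $\Omega$. By continuity it vanishes on the closure of $\Omega$ in $\mathcal D\setminus\{0\}$.

**Matching two singular solutions.** Fix a small $\tau$. For $j=1,2$, let $(y_j,Z_j)$ be the solution of Lemma 3(d) for equation $j$. Below, $\delta$ denotes the difference between $j=1$ and $j=2$, and all constants are independent of $\tau$.

The points $z_j=y_j(0)=-\tau+O(\tau^3)$ satisfy $\operatorname{Im}\hat\sigma_j(z_j)=0$ and $Z_j(0)=\mathcal Z_j(z_j)$. Put $D=|z_1-z_2|$ and $z_*=z_1+3iD$. Then

$$\operatorname{Im}\hat\sigma_1(z_*)\ge3(1-\varepsilon)D,\qquad \operatorname{Im}\hat\sigma_2(z_*)\ge(2-4\varepsilon)D .$$

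So $z_*$ lies in the closure of $\Omega$, and $\mathcal Z_1(z_*)=\mathcal Z_2(z_*)$. The segments from $z_*$ to $z_1$ and $z_2$ have length at most $4D$, and they stay at distance at least $\tau/2$ from the origin. Hence

$$|\delta Z(0)|\le \frac{C}{\tau}\,|\delta y(0)| . \tag{13}$$

**Comparison.** Define

$$\mu(\tau)=\max_{[0,\tau]}|\delta v''|,\qquad N=\sup_{0\le x<\tau}r|\delta Z|,\qquad \nu=\tau\mu+N .$$

The number $N$ is finite by (10). Since $\delta v(0)=\delta v'(0)=0$, both $|\delta v|$ and $|\delta v'|$ are at most $\tau\mu$ on $[0,\tau]$.

Subtract the two equations $y'=1+vy^2+v'y^3-Zy^4$ and use (10). This gives

$$|\delta y'|\le Cr|\delta y|+Cr^2\nu .$$

Since $\delta y(\tau)=0$, Gronwall's inequality yields

$$|\delta y|\le Cr^3\nu . \tag{14}$$

By (13) it follows that $|\delta Z(0)|\le C\tau^2\nu$.

Next consider the equation for $Z$. The term $(v'-2yZ)R$ is a polynomial in the bounded quantities $v$, $v'$, $y$ and $yZ$. The difference of each of these is $O(\nu)$, because $\delta(yZ)=y_1\delta Z+Z_2\delta y$. For the singular term, (10) and (14) give

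$$\delta\Big(\frac{v''}{y}\Big)=\frac{\delta v''}{y_1}-\frac{v_2''\,\delta y}{y_1y_2}=-\frac{\delta v''}{r}+O(\nu).$$

Integrating from $x=0$, we obtain

$$\delta Z(x)=-\int_0^x\frac{\delta v''(\xi)}{\tau-\xi}\,d\xi+O(\tau\nu). \tag{15}$$

Multiply (15) by $r$ and use $r\log(\tau/r)\le\tau$. This gives $N\le\tau\mu+C\tau^2\nu$, so $\nu\le4\tau\mu$ for small $\tau$.

The integral in (15) is real. Taking the imaginary part, letting $x\uparrow\tau$ and using (11), we find

$$\pi|\delta v''(\tau)|\le C\tau^2\mu(\tau).$$

Maximizing over $\tau\le\tau_0$ gives $\pi\mu(\tau_0)\le C\tau_0^2\mu(\tau_0)$. So $\mu(\tau_0)=0$ for small $\tau_0$, and $\delta v=0$ on $[0,\tau_0]$. ∎

### E. From the cutoff to the horizon

*Proof of Proposition 2.* Suppose the responses at some $b$ agree on an interval. By analyticity they agree everywhere, so Lemma 4 applies at $b$.

In case (i), $\rho$ solves $\rho''=2v\rho-M\rho^3$ with the initial values (6). So $\rho(x)$ agrees near $x=0$. The same then holds for

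$$\eta=b-\int_0^x\rho\,dx\qquad\text{and}\qquad h=-\frac{3\rho'}{\rho^2}.$$

In case (ii), $\rho$ and $x$ already agree, and Eq. (5) determines $M$ from $v$. In either case the two equations coincide on an interval just below $b$.

Apply this first at $b=1$. Let $b_*\ge\max(\eta_{0,1},\eta_{0,2})$ be the smallest number such that the equations coincide on $(b_*,1]$. Positive solutions with equal data at $\eta=1$ coincide on $[b_*,1]$. By Lemma 1, their values at $b_*$ fill an interval.

If $b_*$ were larger than both $\eta_{0,j}$, the responses at $b_*$ would agree on that interval. The equations would then coincide below $b_*$, a contradiction. So we may assume $b_*=\eta_{0,1}$.

If $\eta_{0,2}<b_*$, all these solutions have $\partial_\eta\phi(b_*)=0$. The response of the second equation at $b_*$ then vanishes on an interval, contradicting $(P_b/a)'>0$. Hence $\eta_{0,1}=\eta_{0,2}$, and the equations coincide everywhere. ∎

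The large and complex amplitudes in this proof are only a mathematical device. The data may come from an arbitrarily short interval of light quark masses.

## IV. Physical interpretation of the uniqueness

### A. Full metric and Wilson loop

The condensate curve depends on the metric only through $h$. For any smooth $\psi$ supported in the interior, the change

$$g\to e^{2\psi}g,\qquad f\to e^{-6\psi}f$$

leaves the curve fixed. It multiplies $fg$, which governs the hanging string [19], by $e^{-4\psi}$. To close this gap, Ref. [3] assumes a form for $g$, and Ref. [5] imposes the Einstein–dilaton equations. One more static measurement removes the need for either assumption.

Let the scalar be complex, as appropriate for $\bar q_Lq_R$, with the same quartic interaction. Give its source the phase $e^{ikx_1}$. The field $\phi(\eta)e^{ikx_1}$ then obeys Eq. (2) with

$$M=-3+\frac{k^2}{g(\eta)} .$$

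Call its response at the cutoff $P^{(k)}$.

**Theorem 2.** *Let the bulk have a horizon at temperature $T$, with $g$ smooth and positive on $[\eta_0,1]$. Fix one $k\neq0$. Then $T$, together with $P^{(0)}$ and $P^{(k)}$ on arbitrary open intervals, determines $f$ and $g$ on $(\eta_0,1]$.*

*Proof.* By Proposition 2(i), $P^{(0)}$ determines $\eta_0$ and $h$. By Proposition 2(ii), $P^{(k)}$ then determines $M$, and hence $g$. Eq. (1) gives $f$ up to a constant factor, which is fixed by $f\simeq(2\pi T)^2(\eta-\eta_0)^2$ at the horizon. ∎

Two static curves thus determine the Wilson loop at the cutoff, up to the string tension. One untwisted curve does not determine the metric, as the example above shows.

### B. Convergence and resolution of the training

Fix $\eta_0$, the type of IR end, and a compact mass interval $I$. By Eq. (3) and the implicit function theorem, $\Sigma|_I$ depends continuously on $(h,\lambda,L)$.

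**Corollary 3.** *Let $\mathcal K$ be a family of models defined on $I$, compact in the $C^\infty$ topology for the smooth part of $h$ and the usual topology for $\lambda$ and $L$. Let the data $\Sigma_*$ come from a member of $\mathcal K$. If models in $\mathcal K$ satisfy $\int_I(\Sigma_n-\Sigma_*)^2\,dm_q\to0$, then they converge to that member.*

*Proof.* Every limit point of the sequence has the curve $\Sigma_*$ on $I$. By Theorem 1 it is the true model. ∎

This covers the ansätze of Refs. [3,5] with bounded coefficients. The convergence can be very slow, however. The following argument is of the type introduced by Mandache for the Calderón problem [20].

**Proposition 4.** *Fix a model defined on $I$, an integer $\ell\ge1$ and an open interval in the bulk. There are constants $c,C>0$ with the following property. For every large $n$ and any $n$ masses in $I$, there is a smooth $\delta h$ supported in that interval with*

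$$\|\delta h\|_{C^\ell}\le1,\qquad \|\delta h\|_\infty\ge c\,n^{-\ell},$$

*such that the curves $\Sigma_\pm$ of $h\pm\delta h$ agree at the $n$ masses and satisfy*

$$\sup_I|\Sigma_+-\Sigma_-|\le Ce^{-cn}.$$

*Proof.* The boundary values in Eq. (3) are holomorphic in $s$ and continuous in $\delta h$ with respect to the supremum norm. Also $\partial_sQ\neq0$ on the relevant compact interval of $s$. So for small $\|\delta h\|_\infty$, the curves are holomorphic and uniformly bounded on a fixed complex neighborhood of $I$. Their $j$-th Chebyshev coefficients are therefore $O(e^{-cj})$, uniformly.

Take $2n+1$ disjoint bumps of width of order $1/n$ and height $cn^{-\ell}$. Let $\delta h$ be their linear combination, with coefficient vector on the boundary of the cube $[-1,1]^{2n+1}$. Map this $2n$-sphere to $\mathbb R^{2n}$ by recording the $n$ condensate values and the first $n$ Chebyshev coefficients. By the Borsuk–Ulam theorem, two antipodal points have the same image. Summing the remaining Chebyshev coefficients gives the estimate. ∎

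Under a $C^\ell$ bound, data of precision $\epsilon$ therefore cannot guarantee an error in $h$ below order $|\log\epsilon|^{-\ell}$. The interval of masses in Theorem 1 also cannot be replaced by finitely many masses. In particular, the six lattice points per temperature do not select a smooth geometry without a prior.

### C. Multi-temperature data

Ref. [3] concluded that $h$ and $L$ are independent of $T$, and that the whole temperature dependence lies in $\lambda$. This can be tested exactly.

Suppose that $\eta_0$, $h$ and $L$ do not depend on $T$. The rescaling $\phi\to\lambda^{-1/2}\phi$ removes $\lambda$ from Eq. (2). By Eq. (4), the ratio $B/A$ is then a single function of $X=\lambda A^2$:

$$\frac BA-1=\Big(\frac{a}{Q(a)}-1\Big)\Big(2-\frac X2\Big).$$

For $X<4/3$, both $Q$ and $a$ increase with $A$. So the first factor decreases, and the second is positive and decreasing. Thus, if one point has $B/A>1$ and a larger $\Sigma/m_q$ than another point, it has the smaller $\lambda m_q^2$.

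For the trained value $L=5.164\ \mathrm{GeV}^{-1}$ we have $B/A\simeq23.7\,\Sigma/m_q$ in GeV units, which exceeds 1 at all points used below. The condition $X<4/3$ holds at all tabulated masses if $\lambda<10^4$, and the trained couplings are of order $10^{-3}$.

Take four entries from Table II of Ref. [3], in GeV units. Allow each condensate to move by $0.005$, the tolerance used in that training.

| $T$ | $m_q$ | $\Sigma$ | bound on $\Sigma/m_q$ |
|---|---|---|---|
| 0.188 | 0.0049 | 0.070 | $>13.2$ |
| 0.208 | 0.0014 | 0.012 | $<12.2$ |
| 0.208 | 0.011 | 0.068 | $>5.7$ |
| 0.188 | 0.020 | 0.095 | $\le5.0$ |

The first two rows and the last two rows require, respectively,

$$\frac{\lambda_{0.208}}{\lambda_{0.188}}>\Big(\frac{0.0049}{0.0014}\Big)^2=12.25,\qquad \frac{\lambda_{0.208}}{\lambda_{0.188}}<\Big(\frac{0.020}{0.011}\Big)^2<3.31 .$$

These conditions are incompatible. On the nodeless branch and in the stated range of parameters, no temperature-independent geometry fits both temperatures, whatever its shape. The small drift of the trained coefficients of $h$ in Table III of Ref. [3] therefore cannot be neglected.

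## V. Summary and discussion

We have proved that an arc of the exact condensate curve determines all the trainable quantities of the holographic Neural ODE, among all smooth metric functions. It also determines where the bulk ends and whether the end is a horizon. The mechanism is Eq. (11): the solution that blows up at depth $\tau$ records $v''(\tau)$ in its imaginary part. A second, twisted curve fixes the remaining metric component. The metric function learned in Ref. [5] includes a dilaton weight but enters the same equation, so Theorem 1 applies to it too.

The results have three limitations.

- They concern a probe scalar with a finite UV cutoff. The cutoff position plays no role in Proposition 2, but we have not treated a geometry that is unknown all the way to the conformal boundary.
- The determination of $L$ in Appendix B relies on the truncated dictionary (4).
- Uniqueness concerns exact data. Proposition 4 limits what finite precision can achieve, and we have not proved a matching stability estimate.

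It would be interesting to find that estimate, and to obtain lattice data with a twisted quark mass, which Theorem 2 would turn into a prediction for the Wilson loop.

## Appendix A: Positive solutions

We prove Lemma 1 by a standard comparison and shooting argument. Primes denote $\eta$ derivatives.

Let $\phi=\phi_s$, $\tilde\phi=\phi_{\tilde s}$ and $\chi=\partial_s\phi_s$. Eq. (2) gives

$$\Big(w\phi^2\big(\tfrac{\tilde\phi}{\phi}\big)'\Big)'=\lambda w\phi\tilde\phi(\tilde\phi^2-\phi^2),\qquad \Big(w\phi^2\big(\tfrac{\chi}{\phi}\big)'\Big)'=2\lambda w\phi^3\chi .$$

Both differentiated expressions on the left vanish at $\eta_0$. As long as $\phi>0$, it follows that $\tilde\phi/\phi$ increases for $\tilde s>s$, and that $\chi/\phi$ increases from $1/s$. This gives uniqueness and the inequality $\chi\ge\phi/s$.

For existence, choose $K_0>a$ with $\lambda K_0^2>\max|M|$. Once $\phi>K_0$ and $\phi'\ge0$, the solution keeps increasing. Divide the initial values $s>0$ as follows.

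- Call $s$ *low* if $\phi_s$ reaches zero by $\eta=b$, or stays positive with $\phi_s(b)<a$.
- Call $s$ *high* if $\phi_s$ stays positive and either blows up by $\eta=b$ or has $\phi_s(b)>a$.

These sets are disjoint. They are open, because zeros are simple and because of the property of $K_0$. Small $s$ is low, and $s>K_0$ is high. Some $s$ is therefore neither, and it solves the boundary problem.

Since $da/ds=\chi(b)>0$, the initial value is an increasing analytic function of $a$. Hence $J$ is an open interval and $P_b$ is analytic. Finally,

$$\partial_s(\phi'/\phi)=(\chi/\phi)'>0$$

at $\eta=b$, which gives $(P_b/a)'>0$. ∎

## Appendix B: Coupling constant and AdS radius

We show that two models with a common arc of the condensate curve have the same $\lambda$ and $L$. Here we write $m$ for $m_q$.

**1. The curve of all boundary values.** Let $\mathcal C\subset\mathbb R^2$ be the set of pairs $(a,P)=(\phi(1),\partial_\eta\phi(1))$ for all real solutions of (2) on $[\eta_0,1]$, including those with nodes.

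The map $s\mapsto(a,P)$ is an injective analytic immersion. If $\lambda K_0^2>\max|M|$, the argument of Appendix A gives $|\phi|\le\max(K_0,|a|)$, so the map is proper. Hence $\mathcal C$ is a closed analytic submanifold. An analytic path that has an arc in $\mathcal C$ lies entirely in $\mathcal C$.

On $\mathcal C$ we have

$$P=\kappa a|a|+O(1+|a|). \tag{B1}$$

To see this, use the normal form (5) and let $\mathcal E=u'^2-u^4-2vu^2$. Then $\mathcal E'=-2v'u^2$. The barrier $|u|\le U$ and Eq. (5) bound $u$ and $u'$ at $x=d/2$, so $\mathcal E(0)=O(1+a^2)$. For $|a|>K_0$, the maximum of $|\phi|$ is at the cutoff, so $aP\ge0$. Eq. (6) now gives (B1).

**2. Large negative mass.** Suppose that $\Sigma$ continues real-analytically to all $m\le0$. The path defined by Eq. (4) then stays in $\mathcal C$. As $m\to-\infty$, we have $Q=2A-\kappa^2A^3\to+\infty$, and (B1) gives $a=(Q/\kappa)^{1/2}+O(1)$. Since $B=a-Q+A$,

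$$c_2\Sigma=\kappa^2c_1^3m^3+\kappa^{1/2}\Big(\frac{c_1|m|}{L}\Big)^{3/2}+O(|m|). \tag{B2}$$

In this situation $\Sigma$ determines $\kappa$ and $L$.

**3. A reflection symmetry.** By $B-A=a-Q$, the curve of model $j$ has the form

$$\Sigma(m)=\gamma_jm+F_j(q_j(m)),\qquad q_j(m)=m\Big(1-\frac{m^2}{\bar m_j^2}\Big),\qquad \gamma_j=\frac{c_1}{c_2L_j^2},$$

with $F_j$ real analytic on $(0,\infty)$. The cubic $q_j$ is invariant under

$$\iota_j(m)=\tfrac12\Big(\sqrt{4\bar m_j^2-3m^2}-m\Big),$$

which is a decreasing analytic involution of $I_j=(-\bar m_j/\sqrt3,\ 2\bar m_j/\sqrt3)$. So $\Sigma(m)-\gamma_jm$ is invariant under $\iota_j$.

If $\bar m_1=\bar m_2$, then $(\gamma_1-\gamma_2)m$ is invariant under the common involution. Hence $\gamma_1=\gamma_2$, so $L_1=L_2$ and $\lambda_1=\lambda_2$.

**4. Unequal ranges are impossible.** Suppose that $\bar m_1<\bar m_2$. Let $(m_-,m_+)\supset(0,\bar m_2)$ be the maximal interval of real-analytic continuation of the common curve. Each reflection symmetry extends $\Sigma$ to the reflected interval, so $(m_-,m_+)\cap I_j$ is invariant under $\iota_j$.

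If $m_+\le2\bar m_1/\sqrt3$, this invariance gives $m_-=\iota_2(m_+)$ and $m_-\le\iota_1(m_+)$. That is impossible, because $\iota_1<\iota_2$. Hence $m_+>2\bar m_1/\sqrt3$.

The cubic $q_1$ is strictly decreasing, with nonzero derivative, on $(\bar m_1/\sqrt3,m_+)$. So the formula $F_1(q_1(m))=\Sigma(m)-\gamma_1m$ on this interval extends $F_1$ analytically to a half-line $(q_*,\infty)$ with

$$q_*<q_1(2\bar m_1/\sqrt3)=\min_{m\le0}q_1(m).$$

Then $\gamma_1m+F_1(q_1(m))$ continues $\Sigma$ to all $m\le0$. Eq. (B2) applies to both models, and gives $\lambda_1=\lambda_2$ and $L_1=L_2$. This contradicts $\bar m_1<\bar m_2$. ∎
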